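\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Tub}{Tub}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}

\title{The Flat Space Wavefunction from a Poset and Its Opposite}
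\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunaisky proved that the flat space wavefunction of a graph has a bulk, a boundary, and a canonical form representation. We give a short, self-contained proof of all three. The main observation is that the two kinds of tubings in the theorem are the same construction, applied to the incidence poset of a graph and to its opposite. Correspondingly, the propagator can be written as an integral over a time lying on either side of its two endpoints. One formula for posets then gives both tubing expansions, and the canonical form representation follows from the definition of the adjoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In their study of the wavefunction of the universe, Arkani-Hamed, Benincasa, and Postnikov \cite{ABP} attached to each graph $G$ a \emph{flat space wavefunction} $\psi_G(\mathbf X,\mathbf Y)$. It is an integral with one time variable for each vertex, and it depends on energies $X_v$ and $Y_e$ carried by the vertices and edges. They proposed that it can be expressed through linear forms $\ell_T$ indexed by the connected subgraphs, or \emph{tubes}, of $G$, and that it computes the canonical form of the \emph{cosmological polytope}. Explicit partial fraction expansions were later put forward in \cite{FPSW,Glew}. Dunaisky \cite{Dun} gave these statements the following form and proved them.

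\begin{maintheorem}[Theorems \ref{thm_bulk}, \ref{thm_boundary}, \ref{thm_canonical}]
Let $G=(V,E)$ be a finite graph. Then $\psi_G$ has:
\begin{enumerate}[label=(\alph*)]
\item a bulk representation
$$\psi_G=\frac{1}{\prod_{e\in E}(2Y_e)}\sum_{H}\ \sum_{\mathbf T\in\Adm(H)}\frac{(-1)^{|E\setminus E_H|}}{\prod_{T\in\mathbf T}\ell_T},$$
in which $H=(V,E_H)$ runs over the spanning subgraphs of $G$ and $\Adm(H)$ is the set of admissible tubings of $H$;
\item a boundary representation
$$\psi_G=\sum_{\mathbf T\in\Com(G)}\frac{1}{\prod_{T\in\mathbf T}\ell_T},$$
in which $\Com(G)$ is the set of complete tubings of $G$;
\item a canonical form representation
$$\psi_G=\frac{\adj_G}{\prod_{T\in\Tub(G)}\ell_T},$$
in which $\Tub(G)$ is the set of tubes and $\adj_G$ is the adjoint of the dual cosmological polytope.
\end{enumerate}
\end{maintheorem}

The proof in \cite{Dun} uses a different method for each part. Part (a) comes from a subdivision of the domain indexed by admissible tubings, part (b) from integration by parts and the line graph, and part (c) from a Gr\"obner basis of a toric ideal, which triangulates the dual polytope. Triangulations by tubings are also constructed in \cite{BDFJ}.

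The work closest to ours is that of Arkani-Hamed, Figueiredo, Glew, and Vaz\~ao \cite{AFGV}. They give each edge its own time variable and thereby identify $\psi_G$ with the Laplace transform of the cone dual to the cosmological polytope. This is the order cone of the incidence poset of $G$; see also Forcey and Glew \cite{FG}. By splitting off the smallest time, they derive a vertex-deletion recursion from an integral over vertex times, and an edge-deletion recursion from an integral over edge times. They then state that iteration produces the sums in (a) and (b). A full proof along these lines thus needs two recursions, together with a check, for each kind of tubing, that every maximal collection arises exactly once.

Our proof needs one recursion and one such check. Complete tubings are the maximal nested collections of connected filters in the incidence poset. We observe that admissible tubings are the same objects for the \emph{opposite} poset (Lemma \ref{lem_dictionary}), and that the propagator has a second integral formula, with the same integrand, which leads to that poset (Lemma \ref{lem_propagator}). As a result, (a) and (b) are instances of a single identity, Proposition \ref{prop_poset}. No separate structure theory of admissible tubings is required, and we use no line graphs, shifts of energies, or explicit triangulations.

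These two observations are our contribution, and the other ingredients have the following sources. Formulas \eqref{eq_below} and \eqref{eq_laplace}, their link with the canonical form, and the device of splitting off the smallest time all appear in \cite{AFGV}. Proposition \ref{prop_poset} is a continuous form of F\'eray and Reiner's decomposition of $P$-partitions into connected order ideals \cite{FR}, and the integral in it is studied in \cite{BFLR}. We prove everything that we use.

Section \ref{sec_tubings} contains the poset identity and its translation into tubings. Parts (a), (b), and (c) are deduced in Sections \ref{sec_bulk}, \ref{sec_boundary}, and \ref{sec_canonical}. Graphs may be disconnected and may have loops and parallel edges. We write $e=uv$ for an edge with ends $u$ and $v$, allowing $u=v$. The indicator vector of a set $U$ is $\one_U$, and a vector indexed by a subset is always extended by zero.

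\section{Tubings}\label{sec_tubings}

This section describes both kinds of tubings in terms of posets, and then evaluates the one integral that we need. The definitions of tubings follow \cite{Dun} and go back to \cite{CD,ABHJLP}.

\begin{definition}
A \emph{tube} of a graph $H$ is a nonempty connected subgraph, which we regard as a set of vertices and edges. It is \emph{induced} if it contains every edge of $H$ whose ends it contains. Two sets are \emph{nested} if one contains the other.
\begin{enumerate}[label=-]
\item A \emph{complete tubing} of $H$ is a maximal collection of tubes, any two of which are nested or disjoint.
\item An \emph{admissible tubing} of $H$ is a maximal collection of induced tubes, any two of which are either nested, or disjoint and joined by no edge of $H$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $Q$ be a finite poset. A subset $U\subseteq Q$ is a \emph{filter} if $p\in U$ and $p\le q$ imply $q\in U$. It is \emph{connected} if it is nonempty and its comparability graph is connected. A \emph{nesting} of $Q$ is a collection of connected filters, any two of which are nested or disjoint. We write $\Max(Q)$ for the set of nestings that are maximal under inclusion. The \emph{order cone} of $Q$ is
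$$K(Q)=\{t\in\R_{\ge0}^Q: t_p\le t_q\text{ whenever }p\le q\}.$$
It contains $\one_U$ for every filter $U$.
\end{definition}

The \emph{incidence poset} $Q_H$ of a graph $H=(V,E_H)$ is the set $V\sqcup E_H$, with each edge placed below its ends. In the opposite poset $Q_H^\op$, each edge lies above its ends. For an induced tube $T$ of $H$, let $\widehat T$ be the set obtained from $T$ by adding the edges of $H$ that join a vertex of $T$ to a vertex outside $T$. No vertices are added.

\begin{lemma}\label{lem_dictionary}
For any graph $H$, we have $\Com(H)=\Max(Q_H)$, and
$$\mathbf T\longmapsto\{\widehat T:T\in\mathbf T\}\cup\{\{e\}:e\in E_H\}$$
is a bijection from $\Adm(H)$ to $\Max(Q_H^\op)$.
\end{lemma}

\begin{proof}
The filters of $Q_H$ are the subgraphs of $H$, and the connected ones are the tubes. This proves the first claim.

A connected filter of $Q_H^\op$ without vertices is a single edge. One with vertex set $W\ne\emptyset$ must consist of $W$ and all edges meeting $W$, and such a set is connected exactly when $W$ induces a connected subgraph. So the connected filters are the sets $\{e\}$ and $\widehat T$. We have $\widehat S\subseteq\widehat T$ if and only if $S\subseteq T$, and $\widehat S\cap\widehat T=\emptyset$ if and only if $S$ and $T$ are disjoint and joined by no edge. Finally, the singletons $\{e\}$ can be added to any nesting, so they belong to every maximal one.
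\end{proof}

From here on, the two kinds of tubings can be treated together. Each component of a poset $Q$ is a connected filter, and each connected filter lies in one component. Hence a maximal nesting contains all the components, and its union is $Q$.

\begin{lemma}\label{lem_peel}
If $Q$ is connected, then the maximal nestings of $Q$ are the collections $\{Q\}\cup\mathbf N$, where $p$ is a minimal element of $Q$ and $\mathbf N\in\Max(Q\setminus p)$. Each arises from exactly one pair $(p,\mathbf N)$.
\end{lemma}

\begin{proof}
Call a nesting \emph{proper} if $Q$ is not a member. Since $Q$ can be added to any nesting, we must identify the maximal proper nestings.

The inclusion-maximal members of a proper nesting are disjoint filters, so no element of one is comparable to an element of another. As $Q$ is connected, they cannot cover $Q$. Their union is a filter, so it omits a minimal element of $Q$. Thus the proper nestings are exactly the nestings of the filters $Q\setminus p$ with $p$ minimal, and a maximal proper nesting lies in some $\Max(Q\setminus p)$.

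Conversely, any $\mathbf N\in\Max(Q\setminus p)$ has union $Q\setminus p$, so it determines $p$. A proper nesting containing $\mathbf N$ must omit an element, which can only be $p$. It is therefore a nesting of $Q\setminus p$, and equals $\mathbf N$.
\end{proof}

\begin{proposition}\label{prop_poset}
Let $Q$ be a finite poset, and let $\lambda\colon K(Q)\to\R$ be the restriction of a linear function, with $\lambda(\one_U)>0$ for every connected filter $U$. Then
$$\int_{K(Q)}\ee^{-\lambda(t)}\dd t=\sum_{\mathbf N\in\Max(Q)}\ \prod_{U\in\mathbf N}\frac1{\lambda(\one_U)}.$$
\end{proposition}

\begin{proof}
We use induction on $|Q|$. Both sides are $1$ if $Q$ is empty, and both are products over the components of $Q$, so assume that $Q$ is connected.

Outside a null set, a point $t\in K(Q)$ has a unique smallest coordinate $t_p$, and then $p$ is minimal in $Q$. For minimal $p$, the map $(s,t')\mapsto s\one_Q+t'$ is a volume-preserving bijection from $\R_{\ge0}\times K(Q\setminus p)$ onto $\{t\in K(Q):t_p=\min_q t_q\}$. Integrating over $s$ gives
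$$\int_{K(Q)}\ee^{-\lambda(t)}\dd t=\frac1{\lambda(\one_Q)}\sum_{p\text{ minimal}}\ \int_{K(Q\setminus p)}\ee^{-\lambda(t')}\dd t'.$$
Now apply the induction hypothesis and Lemma \ref{lem_peel}.
\end{proof}

\section{Bulk Representation}\label{sec_bulk}

We now define the wavefunction and write its propagator in two ways. The first gives part (a). Fix a graph $G=(V,E)$ and positive numbers $X_v$ and $Y_e$.

\begin{definition}
The \emph{flat space wavefunction} of $G$ is\footnote{The times in \cite{Dun} are $\eta_v=-t_v$, and $\ee^{-Y_e|t_u-t_v|}$ is written there with step functions. For a loop this term equals $1$, as it does in \cite{Dun}.}
$$\psi_G=\int_{\R_{\ge0}^V}\ \prod_{v\in V}\ee^{-X_vt_v}\prod_{e\in E}P_e\dd t,$$
where the \emph{propagator} of $e=uv$ is
$$P_e=\frac{\ee^{-Y_e|t_u-t_v|}-\ee^{-Y_e(t_u+t_v)}}{2Y_e}.$$
The linear form of a tube $T$ is
$$\ell_T=\sum_{v\in V\cap T}X_v+\sum_{e\in E\setminus T}m_T(e)\,Y_e,$$
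where $m_T(e)\in\{0,1,2\}$ counts the ends of $e$ in $T$, a loop having two ends. This form is always computed in $G$, even when $T$ is given as a tube of a spanning subgraph.
\end{definition}

All three representations come from integrating $\ee^{-\Lambda}$, where for $t\in\R^{V\sqcup E}$ we put
$$\Lambda(t)=\sum_{v\in V}X_vt_v+\sum_{e=uv\in E}Y_e\big(|t_u-t_e|+|t_v-t_e|\big).$$
At $t=\one_T$, an edge of the tube $T$ contributes $0$ and any other edge contributes $m_T(e)Y_e$. Hence
\begin{equation}\label{eq_values}
\Lambda(\one_T)=\ell_T\qquad\text{for all }T\in\Tub(G).
\end{equation}

\begin{lemma}\label{lem_propagator}
Let $e=uv$ and $t_u,t_v\ge0$, and put $k(s)=\ee^{-Y_e(|t_u-s|+|t_v-s|)}$. Then
\begin{align}
P_e&=\int_{\max(t_u,t_v)}^\infty k(s)\dd s-\frac{k(0)}{2Y_e},\label{eq_above}\\
P_e&=\int_0^{\min(t_u,t_v)}k(s)\dd s.\label{eq_below}
\end{align}
\end{lemma}

\begin{proof}
We have $k(t_u)=k(t_v)$ and $2Y_eP_e=k(t_u)-k(0)$. Now use $k'=-2Y_ek$ on the first interval and $k'=2Y_ek$ on the second.
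\end{proof}

\begin{theorem}\label{thm_bulk}
With $H=(V,E_H)$ running over the spanning subgraphs of $G$,
$$\psi_G=\frac{1}{\prod_{e\in E}(2Y_e)}\sum_{H}\ \sum_{\mathbf T\in\Adm(H)}\frac{(-1)^{|E\setminus E_H|}}{\prod_{T\in\mathbf T}\ell_T}.$$
\end{theorem}

\begin{proof}
Substitute \eqref{eq_above} for each $P_e$, naming the new variable $t_e$, and expand the product. In a given term, let $E_H$ be the set of edges for which the integral is chosen. These edges satisfy $t_e\ge\max(t_u,t_v)$, and the others have $t_e=0$. Therefore
$$\psi_G=\sum_H\ \Bigg(\prod_{e\in E\setminus E_H}\frac{-1}{2Y_e}\Bigg)\int_{K(Q_H^\op)}\ee^{-\Lambda(t)}\dd t,$$
provided that these integrals are finite, as we now check by evaluating them.

On $K(Q_H^\op)$, each difference appearing in $\Lambda$ has a fixed sign, so $\Lambda$ is linear there. Its values on the connected filters are
$$\Lambda(\one_{\{e\}})=2Y_e,\qquad\Lambda(\one_{\widehat T})=\ell_T.$$
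The second equality follows from \eqref{eq_values}, because an edge with $t_u=1$ and $t_v=0$ contributes $Y_e$ whether $t_e$ is $0$ or $1$. Proposition \ref{prop_poset} and Lemma \ref{lem_dictionary} give
$$\int_{K(Q_H^\op)}\ee^{-\Lambda(t)}\dd t=\frac1{\prod_{e\in E_H}(2Y_e)}\sum_{\mathbf T\in\Adm(H)}\frac1{\prod_{T\in\mathbf T}\ell_T},$$
and the theorem follows.
\end{proof}

\begin{example}\label{ex_bubble}
Take the bubble, with vertices $1,2$ joined by edges $A,B$, and name each tube by its edges or by its only vertex. The connected filters of $Q_G^\op$ are
$$\{A\},\quad\{B\},\quad\{1,A,B\},\quad\{2,A,B\},\quad\{1,2,A,B\},$$
and $\Lambda$ takes the values $2Y_A$, $2Y_B$, $\ell_1$, $\ell_2$, $\ell_{AB}$ on them. A maximal nesting omits either the third or the fourth. The contribution of $H=G$ is thus
$$\frac1{2Y_A\cdot2Y_B\cdot\ell_{AB}}\left(\frac1{\ell_1}+\frac1{\ell_2}\right).$$
\end{example}

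\section{Boundary Representation}\label{sec_boundary}

The other formula for the propagator reverses the order and gives part (b). Substituting \eqref{eq_below} for each $P_e$ imposes $0\le t_e\le\min(t_u,t_v)$, so by Tonelli's theorem
\begin{equation}\label{eq_laplace}
\psi_G=\int_{K(Q_G)}\ee^{-\Lambda(t)}\dd t.
\end{equation}
On this cone, $\Lambda$ agrees with the linear function
$$\phi(t)=\sum_{v\in V}t_vX_v+\sum_{e=uv\in E}(t_u+t_v-2t_e)Y_e.$$

\begin{theorem}\label{thm_boundary}
We have
$$\psi_G=\sum_{\mathbf T\in\Com(G)}\frac1{\prod_{T\in\mathbf T}\ell_T}.$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop_poset} to \eqref{eq_laplace}, using $\Max(Q_G)=\Com(G)$ and \eqref{eq_values}.
\end{proof}

\begin{example}
For the bubble, the connected filters of $Q_G$ are those of Example \ref{ex_bubble} with vertices and edges exchanged:
$$\{1\},\quad\{2\},\quad\{A,1,2\},\quad\{B,1,2\},\quad\{A,B,1,2\}.$$
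The same computation now reads
$$\psi_G=\frac1{\ell_1\,\ell_2\,\ell_{AB}}\left(\frac1{\ell_A}+\frac1{\ell_B}\right).$$
\end{example}

\section{Canonical Form Representation}\label{sec_canonical}

In this last section, we deduce part (c) directly from \eqref{eq_laplace}, without using tubings.

The cosmological polytope $\mathcal P_G$ is the projective polytope with facet forms $\ell_T$. The cone over its dual $\mathcal P_G^\vee$ is therefore generated by the $\ell_T$, in the space of linear forms in $\mathbf X,\mathbf Y$. This is the description used in \cite{Dun}; Remark \ref{rem_vertices} checks it against the original definition by vertices. We record a triangulation of $\mathcal P_G^\vee$ on its own vertices as a collection $\Sigma$ of subsets $\sigma\subseteq\Tub(G)$. Each $\{\ell_T\}_{T\in\sigma}$ is a basis, and the cones on these bases cover the cone over $\mathcal P_G^\vee$ and meet along common faces.

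\begin{definition}[see \cite{Warren,Dun}]
Given such a triangulation $\Sigma$, the \emph{adjoint polynomial} of $\mathcal P_G^\vee$ is
$$\adj_G=\sum_{\sigma\in\Sigma}\vol(\sigma)\prod_{T\in\Tub(G)\setminus\sigma}\ell_T.$$
Here the normalized volume $\vol(\sigma)$ is the absolute determinant of $\{\ell_T\}_{T\in\sigma}$ in a basis of the lattice generated by all the $\ell_T$.\footnote{This is the normalization under which the triangulation in \cite{Dun} is unimodular. Taking determinants in the basis $X_v,Y_e$ would multiply $\adj_G$ by $2^{|E|}$.}
\end{definition}

\begin{theorem}\label{thm_canonical}
For every choice of $\Sigma$,
$$\psi_G=\frac{\adj_G}{\prod_{T\in\Tub(G)}\ell_T}.$$
\end{theorem}

\begin{proof}
With $\mathbf X,\mathbf Y$ regarded as variables, $t\mapsto\phi(t)$ is an isomorphism from $\R^{V\sqcup E}$ to the space of linear forms. It sends $\one_T$ to $\ell_T$, so we may compute cones and volumes with the vectors $\one_T$.

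These vectors generate the lattice $\mathbb Z^{V\sqcup E}$, as the tubes with at most one edge already do so. They also generate the cone $K(Q_G)$. Indeed, they lie in it, and any $t\in K(Q_G)$ satisfies
$$t=\int_0^\infty\one_{\{p\,:\,t_p>s\}}\dd s,$$
where each of the finitely many sets $\{p:t_p>s\}$ is a subgraph, hence a disjoint union of tubes.

Thus $\Sigma$ triangulates the domain of \eqref{eq_laplace}. On the cone indexed by $\sigma$, the substitution $t=\sum_{T\in\sigma}c_T\one_T$ has absolute Jacobian $\vol(\sigma)$. Hence
$$\psi_G=\sum_{\sigma\in\Sigma}\vol(\sigma)\prod_{T\in\sigma}\int_0^\infty\ee^{-c_T\ell_T}\dd c_T=\sum_{\sigma\in\Sigma}\frac{\vol(\sigma)}{\prod_{T\in\sigma}\ell_T}.$$
Over the common denominator $\prod_{T\in\Tub(G)}\ell_T$, the numerator is $\adj_G$.
\end{proof}

This completes the proof of the Main Theorem. It also shows that $\adj_G$ does not depend on $\Sigma$.

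\begin{remark}\label{rem_vertices}
In \cite{ABP}, the polytope $\mathcal P_G$ is the convex hull of the points
$$\mathbf x_u+\mathbf x_v-\mathbf y_e,\qquad\mathbf x_u-\mathbf x_v+\mathbf y_e,\qquad-\mathbf x_u+\mathbf x_v+\mathbf y_e\qquad(e=uv\in E),$$
where $\mathbf x_v,\mathbf y_e$ is the basis dual to $X_v,Y_e$. We include the points $\mathbf x_v$, which are redundant unless $v$ is isolated. The form $\phi(t)$ takes the values $2t_e$, $2(t_u-t_e)$, $2(t_v-t_e)$, and $t_v$ at these points. So the dual cone is $\phi(K(Q_G))$, as in \cite{AFGV}, and we saw above that the $\ell_T$ generate it.

Each $\ell_T$ spans an extreme ray. For if $\one_T=t+t'$ with $t,t'\in K(Q_G)$, then $t$ vanishes outside $T$, and $t_u=t_e=t_v$ for every edge $e=uv$ of $T$. Since $T$ is connected, $t$ is a multiple of $\one_T$. The facet forms of $\mathcal P_G$ are therefore exactly the $\ell_T$.
\end{remark}

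\begin{example}
For the bubble, the hyperplane $t_A=t_B$ cuts $K(Q_G)$ into two simplicial cones of normalized volume $1$. One omits the tube $A$ and the other omits the tube $B$. Hence $\adj_G=\ell_A+\ell_B$ and
$$\psi_G=\frac{\ell_A+\ell_B}{\ell_1\,\ell_2\,\ell_A\,\ell_B\,\ell_{AB}}.$$
\end{example}

\end{document}
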